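# A short proof of the uniform symbol length bound for pro-$p$ groups of elementary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efrat proved that the pullbacks of a fixed mod $p$ cohomology class to pro-$p$ groups of elementary type have bounded symbol length. We give a short proof, for arbitrary building blocks and with the same explicit bound. One direct induction replaces the principal tuples and the automorphism lifting theorem of the original proof. In a supplement, we lower Efrat's bound $\lfloor m^2/4\rfloor+m$ for $m$-fold Massey products to the optimal value $m-1$.

## 1. Introduction

Fix a prime $p$. Homomorphisms are continuous, $*$ is the free pro-$p$ product, and $H^n(G)=H^n(G,\mathbb F_p)$. A *symbol* in $H^n(G)$, $n\ge1$, is a cup product of $n$ classes of degree one. The *symbol length* $\operatorname{sl}(\omega)$ is the least number of symbols with sum $\omega$, or $\infty$ if there is no such sum. Pullback does not increase symbol length.

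A *pair* is a pro-$p$ group $K$ with a homomorphism $\theta\colon K\to1+p\mathbb Z_p$. The free product of two pairs is a pair, with $\theta$ extending the two given homomorphisms. For an abelian pro-$p$ group $A$, let $A\rtimes K$ be the semidirect product with
$$xax^{-1}=a^{\theta(x)}\qquad(x\in K,\ a\in A).$$
It is a pair, with $\theta$ extended by $\theta(A)=1$.

Fix a nonempty class of pairs, called *blocks*. A pair has *elementary type* if it is built from blocks by finitely many operations $K_1*K_2$ and $\mathbb Z_p\rtimes K$. The *standard blocks* are:

- the trivial pair, and $\mathbb Z_p$ with any $\theta$;
- the maximal pro-$p$ Galois groups of finite extensions of $\mathbb Q_p(\mu_p)$, with the cyclotomic character;
- for $p=2$, the group $\mathbb Z/2$ with nontrivial $\theta$.

Put $b_1=1$. For $j\ge2$, let $b_j$ be the supremum of the symbol lengths in $H^j(B)$ over all blocks $B$. For an integer $h\ge0$ and a finite $p$-group $P$, put
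$$f(h,n)=\sum_{j=0}^{n-1}\binom hj b_{n-j},\qquad l(P)=\max\{\log_p|E| : E\le P\text{ abelian}\}.$$

For the standard blocks, $b_j\le1$ for all $j$. Indeed, $1$ and $\mathbb Z_p$ have no cohomology above degree one, and $H^\bullet(\mathbb Z/2)=\mathbb F_2[x]$ with $\deg x=1$. The $p$-adic blocks are infinite Demushkin groups: $H^2\cong\mathbb F_p$, the cup product on $H^1$ is nondegenerate, and $H^j=0$ for $j>2$ [NSW, Thm. 7.5.11, §§3.7, 3.9].

### Known results

**Theorem A** (Efrat [E1, Theorems A and 8.3]). *Let $n\ge1$, and assume that $b_1,\dots,b_n$ are finite, as they are for the standard blocks. Let $P$ be a pro-$p$ group and $\bar\omega\in H^n(P)$. There is an integer $M$ such that*
$$\operatorname{sl}(\rho^*\bar\omega)\le M$$
*for every $G$ of elementary type and every homomorphism $\rho\colon G\to P$. If $P$ is finite, one can take $M=f(l(P),n)$.*

Let $\mathbb U_m$ be the group of upper unitriangular $(m+1)\times(m+1)$ matrices over $\mathbb F_p$. For $m\ge2$, let $\overline{\mathbb U}_m$ be its quotient by the central subgroup $\mathbb F_p$ in the upper right corner. Let $\bar\omega_m\in H^2(\overline{\mathbb U}_m)$ be the class of this central extension. By Dwyer [D], the elements of $m$-fold Massey products in $H^2(G)$ are, up to a sign convention, the classes $\rho^*\bar\omega_m$ with $\rho\colon G\to\overline{\mathbb U}_m$.

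**Theorem B** (Efrat [E1, Theorem B]). *If $G$ has elementary type over the standard blocks, every element of an $m$-fold Massey product in $H^2(G)$ has symbol length at most $\lfloor m^2/4\rfloor+m$.*

The proofs in [E1] are the only earlier ones I know; see also the survey [E2, §16.5].

### What is new

Efrat's strategy, for which he also credits Positselski, has two steps. The first factors $\rho$ through a group built with at most $l(P)$ nested semidirect products. The second counts symbols in that group. Most of the work is in the first step [E1, §§3–6]. It introduces subconstructions and principal tuples, lifts flag-preserving automorphisms of abelian subgroups to the whole group, and then passes to successive quotients.

We keep this strategy. The new ingredient is Lemma 1, which states the factorization for $A\rtimes K$, *with the abelian group $A$ held fixed*. In this form it follows by direct induction on $K$, and none of that machinery is needed. The counting step and the deduction of Theorem B are essentially Efrat's, and we prove them in full. Sections 2 and 3 contain the whole proof. They use no result of [E1], and do not use the norm residue theorem.

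Section 4 proves the following sharpening, which I have not found in the literature. It is not needed for Theorems A and B.

**Theorem C.** *The bound in Theorem B can be replaced by $m-1$. This is optimal for every $p$ and every $m\ge2$.*

## 2. The factorization

For $h\ge0$, say that a pair has *height at most $h$* if it can be built with at most $h$ nested semidirect products. Precisely:

- every block has height at most $h$;
- $K_1*K_2$ has height at most $h$ if $K_1$ and $K_2$ do;
- $\mathbb Z_p\rtimes K$ has height at most $h+1$ if $K$ has height at most $h$.

We use the following **gluing rule**. Two homomorphisms from $A\rtimes K_1$ and $A\rtimes K_2$ to a pro-$p$ group $Q$ that agree on $A$ extend uniquely to $A\rtimes(K_1*K_2)$. Indeed, they give maps $\alpha\colon A\to Q$ and $\kappa\colon K_1*K_2\to Q$. The elements $x$ satisfying $\kappa(x)\alpha(a)\kappa(x)^{-1}=\alpha(a^{\theta(x)})$ for all $a\in A$ form a closed subgroup. It contains $K_1$ and $K_2$, so it is all of $K_1*K_2$.

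**Lemma 1.** *Let $K$ have elementary type, let $A$ be an abelian pro-$p$ group, and let $\rho\colon A\rtimes K\to P$ be a homomorphism to a finite $p$-group. Then $\rho$ factors as*
$$A\rtimes K\xrightarrow{\ \varphi\ }A\rtimes L\xrightarrow{\ \sigma\ }P,$$
*where $\varphi$ is the identity on $A$, and $L$ has height at most $h=l(P)-\log_p|\rho(A)|$.*

*Proof.* Since $\rho(A)$ is abelian, $h\ge0$. We use induction on the construction of $K$, for all $A$ and $\rho$ at once.

If $K$ is a block, take $L=K$.

If $K=K_1*K_2$, induction gives $L_i,\varphi_i,\sigma_i$ for the restriction of $\rho$ to $A\rtimes K_i$. Take $L=L_1*L_2$. On $A$, both $\varphi_i$ are the identity and both $\sigma_i$ equal $\rho$. So they glue to maps $\varphi$ and $\sigma$, and $\sigma\varphi=\rho$.

Finally, let $K=Z\rtimes K_0$, where $Z\cong\mathbb Z_p$ has generator $z$. Since $\theta(Z)=1$,
$$A\rtimes K=(A\times Z)\rtimes K_0 .$$

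*Case 1: $\rho(z)=\rho(a)$ for some $a\in A$.* The retraction $A\times Z\to A$ with $z\mapsto a$ commutes with the action of $K_0$, because $K_0$ acts by taking powers. It therefore extends to a retraction $r\colon(A\times Z)\rtimes K_0\to A\rtimes K_0$. The maps $\rho$ and $\rho r$ agree on $A$, on $z$ and on $K_0$, so they are equal. Apply induction to the restriction of $\rho$ to $A\rtimes K_0$, and precompose with $r$.

*Case 2: $\rho(z)\notin\rho(A)$.* Then $|\rho(A\times Z)|\ge p\,|\rho(A)|$. Apply induction to $K_0$, with $A\times Z$ in place of $A$. It factors $\rho$ through $(A\times Z)\rtimes L_0$ by a map that is the identity on $A\times Z$, where $L_0$ has height at most $h-1$. Since $(A\times Z)\rtimes L_0=A\rtimes(Z\rtimes L_0)$, we can take $L=Z\rtimes L_0$. ∎

## 3. Counting symbols

We need two standard facts.

**(H1)** For $n\ge1$, restriction is an isomorphism $H^n(K_1*K_2)\cong H^n(K_1)\oplus H^n(K_2)$ [NSW, Ch. IV, §1].

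**(H2)** Let $G=Z\rtimes K$, where $Z\cong\mathbb Z_p$ has generator $z$, and let $\pi\colon G\to K$ be the projection. Since $\theta\equiv1\pmod p$, the formula $\beta(z^tx)=t\bmod p$, for $x\in K$, defines a class $\beta\in H^1(G)$. Every class in $H^n(G)$ is uniquely of the form
$$\pi^*\omega_0+\beta\cup\pi^*\omega_1,\qquad \omega_0\in H^n(K),\quad \omega_1\in H^{n-1}(K).$$

To see (H2) (cf. [W, Thm. 3.1]), note that $1$ and $\beta$ restrict to a basis of $H^\bullet(Z)$. So the $E_2$-page of the Hochschild–Serre spectral sequence is a free $H^\bullet(K)$-module on these two restrictions. Both come from $G$, so all differentials vanish. Hence $H^\bullet(G)$ is free over $H^\bullet(K)$ on $1$ and $\beta$.

**Lemma 2.** *If $L$ has height at most $h$ and $b_1,\dots,b_n$ are finite, then every class in $H^n(L)$ has symbol length at most $f(h,n)$.*

*Proof.* For $n=1$ this is clear, since $f(h,1)=1$. We treat all $n\ge2$ at once by induction on the construction of $L$. For a block, use $b_n\le f(h,n)$.

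Let $L=L_1*L_2$ and $\omega\in H^n(L)$. Write each restriction $\omega|_{L_i}$ as a sum of exactly $f(h,n)$ symbols, adding zero symbols if necessary. By (H1) in degree one, a symbol on $L_1$ and a symbol on $L_2$ are the restrictions of a single symbol on $L$. Combine the two sums term by term in this way. The result equals $\omega$ by (H1) in degree $n$.

Let $L=\mathbb Z_p\rtimes L_0$, with $L_0$ of height at most $h-1$. By (H2) and induction, every class in $H^n(L)$ has symbol length at most $f(h-1,n)+f(h-1,n-1)$. This equals $f(h,n)$ by Pascal's rule. ∎

**Proof of Theorem A.** The class $\bar\omega$ is inflated from a finite quotient of $P$ [NSW, Prop. 1.2.5]. This quotient does not depend on $G$ or $\rho$, so we may assume that $P$ is finite. Lemma 1 with $A=1$ factors $\rho$ as $G\xrightarrow{\varphi}L\xrightarrow{\sigma}P$, with $L$ of height at most $l(P)$. By Lemma 2,
$$\operatorname{sl}(\rho^*\bar\omega)\le\operatorname{sl}(\sigma^*\bar\omega)\le f(l(P),n).\qquad∎$$

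**Proof of Theorem B.** Deleting the last row and column gives a homomorphism $\overline{\mathbb U}_m\to\mathbb U_{m-1}$ with kernel of order $p^{m-1}$. By Goozeff [G] and Barry [B, Thm. 2.1], abelian subgroups of $\mathbb U_{m-1}$ have order at most $p^{\lfloor m^2/4\rfloor}$. Hence $l(\overline{\mathbb U}_m)\le\lfloor m^2/4\rfloor+m-1$. For the standard blocks $f(h,2)\le h+1$, so Theorem A gives the bound. ∎

## 4. Supplement: the optimal bound for Massey products

In this section the blocks are the standard ones. We show that a class in $H^2(G)$ that vanishes on a subgroup of index $p^k$ is a sum of $k$ symbols. Nganou [N, Prop. 2.1] proved the analogous statement for Henselian fields with local or global residue field of characteristic different from $p$. Our induction is suggested by the index formula for division algebras over Henselian fields [JW, Thm. 5.15].

We use one further known fact [E3, Remark 3.4]. Every pair of elementary type is isomorphic to $\operatorname{Gal}(F(p)/F)$ with its cyclotomic character, for some field $F$ containing a primitive $p$th root of unity. Here $F(p)$ is the maximal pro-$p$ Galois extension of $F$. The next lemma is then standard Kummer theory (cf. [EQ]).

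**Lemma 3.** *Let $G=Z\rtimes K$ be as in (H2), with $K$ of elementary type. For every open subgroup $U\le G$, the map $\pi\colon U\to V=\pi(U)$ has a homomorphic section.*

*Proof.* Realize $K$ as above, and identify the $K$-module $Z$ with $\varprojlim\mu_{p^i}$. Then $Z/(Z\cap U)=\mu_q$ for some power $q$ of $p$. For $x\in V$, the elements $a\in Z$ with $ax\in U$ form a coset $c(x)\in\mu_q$. The map $c\colon V\to\mu_q$ is a continuous cocycle.

By Hilbert's Theorem 90, $c(x)=x(y_0)/y_0$ for some $y_0\in F(p)^\times$. Choose $y_i\in F(p)$ with $y_{i+1}^p=y_i$. The cocycles $x\mapsto x(y_i)/y_i\in\mu_{qp^i}$ define a cocycle $\tilde c\colon V\to Z$ lifting $c$. Then $x\mapsto\tilde c(x)x$ is a section. ∎

For a subspace $W\subseteq H^1(G)$, let $G_W$ be the common kernel of its elements. Let $WH^1(G)$ be the span of the products $w\cup\lambda$ with $w\in W$ and $\lambda\in H^1(G)$.

**Proposition 4.** *Let $G$ have elementary type, let $W\subseteq H^1(G)$ be a subspace, and let $k\geq 0$. Suppose that $\omega\in H^2(G)$ vanishes on an open subgroup $U\le G_W$ with $[G_W:U]\le p^k$. Then $\omega$ is a sum of $k$ symbols modulo $WH^1(G)$.*

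*Proof.* We use induction on the construction of $G$. The hypothesis on $\omega$ passes to any closed subgroup $K$, with $W|_K$, $U\cap K$ and the same $k$.

*Blocks.* We may assume $\omega\ne0$. Then $H^2(G)$ is one-dimensional and the cup product is nondegenerate, so $\omega$ is a symbol. This settles $k\ge1$. If $k=0$, then $G_W=U\neq G$. So $W\neq0$, and $WH^1(G)=H^2(G)$.

*Free products.* Let $G=G_1*G_2$, and let $(w_j)$ be a basis of $W$. By induction, $\omega|_{G_i}$ is $\sum_jw_j|_{G_i}\cup\lambda_{ij}$ plus a sum of $k$ symbols. Combine the two expressions term by term using (H1), as in Lemma 2.

*Semidirect products.* Let $G=Z\rtimes K$, with the notation of (H2). Suppose some $\psi\in W$ has $\psi(z)=1$. Then $\pi(\ker\psi)=K$, and Lemma 3 gives a section $K\to\ker\psi$. Replacing the complement $K$ by the image of this section makes $\beta=\psi$. So we may assume that either $\beta\in W$ or $W|_Z=0$. In both cases $W_0=W|_K$ satisfies $\pi^*W_0\subseteq W$. Write
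$$\omega=\pi^*\omega_0+\beta\cup\pi^*\chi,\qquad \omega_0=\omega|_K,\quad\chi\in H^1(K).$$
If $\beta\in W$ or $\chi\in W_0$, the second term lies in $WH^1(G)$, and induction applied to $\omega_0$ finishes the proof.

Otherwise $G_W=Z\rtimes K_{W_0}$ and $\chi\notin W_0$. Put
$$W_1=W_0+\mathbb F_p\chi,\qquad V=\pi(U),\qquad V_1=V\cap K_{W_1},$$
so that $[K_{W_0}:K_{W_1}]=p$. Pulling $\omega$ back along a section $s\colon V\to U$ gives $0=\omega_0|_V+s^*\beta\cup\chi|_V$. Hence $\omega_0|_{V_1}=0$. Moreover,
$$[K_{W_1}:V_1]\le[K_{W_0}:V]\le[G_W:U].$$
If $Z\not\subseteq U$, the second inequality is strict. If $Z\subseteq U$, then $U=Z\rtimes V$, and uniqueness in (H2) for $U$ gives $\chi|_V=0$. In that case $V_1=V$, and the first inequality is strict.

Thus $k\ge1$ and $[K_{W_1}:V_1]\le p^{k-1}$. Apply induction to $\omega_0$, $W_1$ and $V_1$. It gives $\lambda\in H^1(K)$ and a sum $\eta$ of $k-1$ symbols with $\omega_0\equiv\lambda\cup\chi+\eta$ modulo $W_0H^1(K)$. Therefore
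$$\omega\equiv(\beta+\pi^*\lambda)\cup\pi^*\chi+\pi^*\eta\pmod{WH^1(G)},$$
which is a sum of $k$ symbols. ∎

**Proof of Theorem C.** The matrices in $\mathbb U_m$ with first row $(1,0,\dots,0)$ form a subgroup. It maps isomorphically onto a subgroup $R\le\overline{\mathbb U}_m$ of index $p^{m-1}$. So the central extension splits over $R$, and $\bar\omega_m|_R=0$. Hence $\rho^*\bar\omega_m$ vanishes on $\rho^{-1}(R)$, which has index at most $p^{m-1}$ in $G$. Proposition 4 with $W=0$ gives $\operatorname{sl}(\rho^*\bar\omega_m)\le m-1$.

For optimality, take $G=\mathbb Z_p^{2m-2}$, which has elementary type. Let $x_2,\dots,x_m,y_2,\dots,y_m$ be a basis of $H^1(G)$. With $E_{ij}$ the matrix units, the formula
$$\rho(g)=I+\sum_{j=2}^m\bigl(x_j(g)E_{1j}+y_j(g)E_{j,m+1}\bigr)$$
defines a homomorphism $G\to\overline{\mathbb U}_m$. The class $\bar\omega_m$ is represented by the cocycle $(u,v)\mapsto\sum_{j=2}^mu_{1j}v_{j,m+1}$. Hence
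$$\rho^*\bar\omega_m=\sum_{j=2}^m x_j\cup y_j\ \in\ H^2(G)=\Lambda^2H^1(G).$$
This alternating form has rank $2m-2$, while a symbol has rank at most $2$. So its symbol length is exactly $m-1$. ∎
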